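\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}
\def\RR{\mathbb{R}}

\title{A short proof of the tight lower bound on the expected number of holes in random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-hole} of a point set is the vertex set of a convex polytope that is spanned by $k$ of the points and has no point of the set in its interior.
Balko, Scheucher, and Valtr proved that, for fixed $d\ge 2$ and $k\ge d+1$, a sample of $n$ independent uniform points from a convex body in $\RR^d$ has $\Omega(n^d)$ $k$-holes in expectation, with constants that do not depend on the body.

We give an elementary one-page proof of this theorem, valid for all $n\ge k$.
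It rests on the fact that any two $d$-dimensional simplices are affinely equivalent.
A separate short argument recovers the planar limit theorems of the same authors and determines the leading constant in the plane for every~$k$.
\end{abstract}

\section{Introduction}

Let $d\ge 2$ and $k\ge d+1$ be integers, and let $S\subseteq\RR^d$ be a finite set in \emph{general position}, meaning that any $d+1$ or fewer of its points are affinely independent.
Points are in \emph{convex position} if each of them lies outside the convex hull of the others.
A \emph{$k$-hole} in $S$ is a $k$-element set $H\subseteq S$ in convex position for which the interior of $\conv(H)$ is disjoint from $S$.

The interest in holes goes back to a question of Erd\H{o}s~\cite{Erd78}.
Large planar sets always have $5$-holes, by Harborth~\cite{Har78}, and $6$-holes, by Gerken~\cite{Ger08} and Nicol\'as~\cite{Nic07}.
Horton~\cite{Hor83} showed that $7$-holes can be avoided, and Valtr~\cite{Val92} showed that sufficiently large holes can be avoided in every dimension.

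Random sets behave differently.
Write $\lambda_d$ for the volume in $\RR^d$ and $\mathcal K_d$ for the family of compact convex sets $K\subseteq\RR^d$ with $\lambda_d(K)=1$.
For $K\in\mathcal K_d$, let $EH^K_{d,k}(n)$ denote the expected number of $k$-holes among $n$ independent uniform points of $K$.
Such points are almost surely in general position.

B\'ar\'any and F\"uredi~\cite{BF87} showed that $EH^K_{d,d+1}(n)=\Theta(n^d)$.
In the plane, Valtr~\cite{Val95} obtained $EH^K_{2,3}(n)\le 4\binom n2$, and Reitzner and Temesvari~\cite{RT24} proved that this is asymptotically exact.
For every fixed $k$, Balko, Scheucher, and Valtr established first the upper bound $EH^K_{d,k}(n)=O(n^d)$~\cite{BSV22} and then a matching lower bound~\cite{BSV23}.

Theirs is the only proof of the lower bound that we know of.
It uses John's ellipsoid theorem, a lemma on ellipsoids circumscribed to almost regular simplices, estimates of the volume and of the surface area of spherical caps, a packing of such caps, and an analysis of how the sample meets them.
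Here we give a proof that needs none of these ingredients.

\section{Our Results}

Our main contribution is a new proof of the following statement.
It is Theorem~1 of~\cite{BSV23}, with the unspecified threshold $n\ge n_0(d,k)$ replaced by the necessary condition $n\ge k$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $k\ge d+1$ be integers.
There is a constant $C=C(d,k)>0$ such that
\[
EH^K_{d,k}(n)\ge C\cdot n^d
\]
for all $K\in\mathcal K_d$ and all integers $n\ge k$.
\end{theorem}

From~\cite{BSV23} we keep the plan of fixing $d$ sample points and attaching to them a region of volume about $1/n$ whose affine shape is always the same.
We change two things.
First, the region is a simplex having the $d$ points as a facet, instead of an ellipsoid through them.
It lies in $K$ by convexity, and there is only one such configuration up to affine maps.
Second, we do not select the remaining vertices from caps.
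We ask that the region receive exactly $k-d$ further points and that these be in convex position with the first $d$.

Balogh, Gonz\'alez-Aguilar, and Salazar~\cite{BGS13} used an event of the second kind, in rectangular strips, to find one large hole in a planar random set.
The probability of convex position together with a facet was computed for triangles by B\'ar\'any, Rote, Steiger, and Zhang~\cite{BRSZ00}, and studied in higher dimensions by Marckert and Morin~\cite{MM24}.
We need only that it is positive, which we verify directly.

Balko, Scheucher, and Valtr also showed that $n^{-2}EH^K_{2,k}(n)$ has a limit independent of~$K$, computed it for $k=4$, and asked for further values~\cite[Theorems~6 and~7]{BSV23}.
As a complement to Theorem~\ref{thm:main}, we obtain all the values at once.

\begin{theorem}\label{thm:plane}
For every $k\ge3$ and every $K\in\mathcal K_2$, we have $\lim_{n\to\infty}n^{-2}EH^K_{2,k}(n)=c_k$, where
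\[
\sum_{k\ge2}c_kz^{k-2}=\frac12\prod_{j\ge1}\left(1+\frac{2z}{j(j+1)}\right)^2.
\]
\end{theorem}

Besides the known values $c_3=2$ and $c_4=10-\frac{2\pi^2}{3}\approx3.420$, this gives
\[
c_5=56-\frac{16\pi^2}{3}\approx3.362
\qquad\text{and}\qquad
c_6=336-\frac{112\pi^2}{3}+\frac{16\pi^4}{45}\approx2.169.
\]
In particular, the equality $c_4=c_5$, considered possible in~\cite{BSV23}, does not hold.
The rough experimental value $3.4$ reported there for $k=5$ agrees with the formula, while the value $3$ reported for $k=6$ does not.
As a consistency check, setting $z=-1$ gives $\sum_{k\ge3}(-1)^{k+1}c_k=\frac12$.
This matches the identity $\sum_{k\ge3}(-1)^{k+1}X_k=\binom{n-1}{2}$ for the numbers $X_k$ of $k$-holes in any planar set of $n$ points in general position; see~\cite{PRS06}.

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:plane}, which is independent of it, proves Theorem~\ref{thm:plane}.
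The rescaling used there follows~\cite{BSV23}, which builds on~\cite{Val95,RT24}.
What we add is the evaluation of the limiting integral.

\paragraph{Open problems}
We do not address the question from~\cite{BSV23} of whether $n^{-d}EH^K_{d,k}(n)$ converges when $d\ge3$ and $k\ge d+2$.
It would also be interesting to have an analogue of Theorem~\ref{thm:plane} for the ball in $\RR^d$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We show that the first $k$ sample points form a hole with probability $\Omega(n^{d-k})$.
To do so, we erect a simplex of volume $\Theta(1/n)$ over the first $d$ points, put the next $k-d$ points into it, and keep all the others out.
Two elementary observations make the constants independent of $K$.
The first is folklore.

\begin{lemma}\label{lem:simplex}
Every $K\in\mathcal K_d$ contains a simplex of volume at least $1/(2^dd!)$.
\end{lemma}
\begin{proof}
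By compactness, $K$ contains a simplex $T$ of maximum volume.
After a translation, its vertices are $0,v_1,\dots,v_d$.
If $x=\sum_i\xi_iv_i\in K$, then replacing $v_i$ by $x$ multiplies the volume of $T$ by $|\xi_i|$, so $|\xi_i|\le1$.
Hence $K$ lies in a parallelepiped of volume $2^dd!\,\lambda_d(T)$.
\end{proof}

\begin{lemma}\label{lem:constants}
Let $x_1,x_2,\dots$ be independent uniform points of a $d$-dimensional simplex $\Delta=\conv\{a,b_1,\dots,b_d\}$.
Then the probabilities
\begin{align*}
\alpha&=\Pr\left[\lambda_d(\conv\{a,x_1,\dots,x_d\})\ge\lambda_d(\Delta)/2\right],\\
\beta&=\Pr\left[b_1,\dots,b_d,x_1,\dots,x_{k-d}\text{ are in convex position}\right]
\end{align*}
are positive and depend only on $d$ and $k$.
\end{lemma}
\begin{proof}
Any two $d$-dimensional simplices with labeled vertices are related by an affine bijection, which preserves uniform distributions, ratios of volumes, and convex position.
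So $\alpha$ and $\beta$ do not depend on $\Delta$.

The first event holds whenever each $x_i$ is close enough to $b_i$, so $\alpha>0$.
For the second, take the sphere through $b_1,\dots,b_d$ and an interior point of $\Delta$.
As $d\ge2$, it contains infinitely many interior points of $\Delta$.
Any $k-d$ of them are in convex position together with $b_1,\dots,b_d$, because all $k$ points lie on one sphere.
Convex position is preserved by small perturbations, so $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_1,\dots,p_n$ be the sample points.
Fix a simplex $T\subseteq K$ of volume $\tau\ge1/(2^dd!)$, and translate so that the origin is one of its vertices.
We expose the points in three rounds.

\begin{enumerate}
\item
We require that $p_1,\dots,p_d\in T$ and $\lambda_d(\conv\{0,p_1,\dots,p_d\})\ge\tau/2$.
By Lemma~\ref{lem:constants} applied to $T$, this has probability $\alpha\tau^d$.

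Condition on such $p_1,\dots,p_d$, and slide the vertex $0$ towards $p_1$ to get the simplex
\[
\Delta=\conv\left\{\left(1-\tfrac1n\right)p_1,\;p_1,\dots,p_d\right\}\subseteq K.
\]
The height over the facet spanned by $p_1,\dots,p_d$ has been divided by $n$, and thus
\[
\frac{\tau}{2n}\le\lambda_d(\Delta)\le\frac1n.
\]

\item
We require that $p_{d+1},\dots,p_k\in\Delta$ and that $p_1,\dots,p_k$ be in convex position.
By Lemma~\ref{lem:constants} applied to $\Delta$, this has conditional probability
$\beta\lambda_d(\Delta)^{k-d}\ge\beta\left(\frac{\tau}{2n}\right)^{k-d}$.

\item
We require that $p_{k+1},\dots,p_n\notin\Delta$.
Given $p_1,\dots,p_k$, this has probability at least $(1-1/n)^{n-k}\ge(1-1/n)^{n-1}\ge1/e$.
\end{enumerate}

If all three requirements are met, then $p_1,\dots,p_k$ are in convex position and their convex hull lies in $\Delta$, which contains no other sample point.
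So they form a $k$-hole.
By symmetry, each of the $\binom nk\ge(n/k)^k$ sets of $k$ indices gives a hole with the same probability.
Therefore
\[
EH^K_{d,k}(n)\ge\left(\frac nk\right)^k\cdot\alpha\tau^d\cdot\beta\left(\frac{\tau}{2n}\right)^{k-d}\cdot\frac1e
\ge\frac{\alpha\beta}{e\,(2^{d+1}d!\,k)^k}\cdot n^d.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

We cut each hole along the segment joining its leftmost and rightmost vertices.
After rescaling, the two resulting convex chains contribute independent factors, which we compute first.

Let $U_m$ be the set of tuples $u=((x_1,y_1),\dots,(x_m,y_m))$ with $0<x_1<\dots<x_m<1$ whose points are in convex position together with $(0,0)$ and $(1,0)$.
Let $A(u)$ be the area of the convex hull of these $m+2$ points.
Let $U_m^+\subseteq U_m$ consist of the tuples with all $y_i>0$, and set
\[
a_0=1,\qquad a_m=\int_{U_m^+}e^{-A(u)}\,{\rm d}u\quad(m\ge1).
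\]

\begin{lemma}\label{lem:chains}
For every $m\ge1$,
\[
a_m=\sum_{1\le j_1<\dots<j_m}\;\prod_{i=1}^m\frac{2}{j_i(j_i+1)}<\infty.
\]
\end{lemma}
\begin{proof}
Fix $0=x_0<x_1<\dots<x_m<x_{m+1}=1$.
Let $f$ be the piecewise linear function on $[0,1]$ interpolating $f(0)=f(1)=0$ and $f(x_i)=y_i$, and let $s_i$ be the amount by which its slope drops at $x_i$.
Then $u\in U_m^+$ if and only if all $s_i$ are positive.

The function $g_i(x)=\min\{x,x_i\}-xx_i$ vanishes at $0$ and $1$, and its slope changes only at $x_i$, where it drops by $1$.
Hence $f=\sum_is_ig_i$, and for $u\in U_m^+$ we have
\[
A(u)=\int_0^1f(x)\,{\rm d}x=\sum_{i=1}^m s_i\,\frac{x_i(1-x_i)}2.
\]

We change variables from $(y_i)$ to $(s_i)$.
With $w_i=x_i/(1-x_i)$, the matrix of this linear substitution has entries $g_i(x_j)=(1-x_i)(1-x_j)\min\{w_i,w_j\}$.
Subtracting consecutive rows makes the matrix $(\min\{w_i,w_j\})$ triangular, with diagonal entries
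\[
w_i-w_{i-1}=\frac{x_i-x_{i-1}}{(1-x_i)(1-x_{i-1})}.
\]
Thus the Jacobian is $\det(g_i(x_j))=\prod_{i=0}^m(x_{i+1}-x_i)$.
Integrating over $s_1,\dots,s_m>0$ gives
\begin{equation}\label{eq:am}
a_m=\int_{0<x_1<\dots<x_m<1}x_1\prod_{i=1}^m\frac{2(x_{i+1}-x_i)}{x_i(1-x_i)}\,{\rm d}x_1\cdots{\rm d}x_m.
\end{equation}

For an integer $j\ge0$ and $x\in(0,1]$, the geometric series for $1/(1-t)$ yields
\[
\int_0^x t^{j+1}\,\frac{2(x-t)}{t(1-t)}\,{\rm d}t
=\sum_{l>j}\int_0^x2t^{l-1}(x-t)\,{\rm d}t
=\sum_{l>j}\frac{2}{l(l+1)}\,x^{l+1}.
\]
We use this identity to integrate out $x_1,\dots,x_m$ in~\eqref{eq:am} in this order, starting with $j=0$.
All terms are nonnegative, so sums and integrals may be exchanged.
Since $x_{m+1}=1$, the claimed formula follows.
It is finite because $\sum_{j\ge1}\frac2{j(j+1)}=2$.
\end{proof}

Up to the factor $2^m$, the integral~\eqref{eq:am} is a coefficient of the Fredholm determinant of the kernel of Anderson and Darling~\cite{AD52}, whose eigenvalues are $1/(j(j+1))$.
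Its value can therefore also be read off from their work, which is what suggested the formula.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $m=k-2$.
A tuple $u\in U_m$ has no point on the $x$-axis.
Its points above the axis form a tuple in $U_i^+$ for some $i$, and the mirror images of the other points form a tuple in $U^+_{m-i}$.
The two areas add up to $A(u)$.
Conversely, any two such tuples with no common $x$-coordinate come from exactly one $u\in U_m$.
By Lemma~\ref{lem:chains},
\begin{equation}\label{eq:split}
\int_{U_m}e^{-A(u)}\,{\rm d}u=\sum_{i=0}^ma_ia_{m-i}=2c_k.
\end{equation}
Scaling all $y_i$ by $2$ shows that $e^{-A(u)/2}$ is integrable over $U_m$ as well.

Almost surely, the sample points lie in the interior of $K$ and have distinct $x$-coordinates.
Let $p$ and $q$ be the first two sample points, named so that $q$ lies to the right of $p$, at horizontal distance $\ell>0$.
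The affine map
\[
\varphi_n(x,y)=p+x(q-p)+\left(0,\frac{y}{n\ell}\right)
\]
sends $(0,0)$ to $p$ and $(1,0)$ to $q$, preserves the left-to-right order, and has determinant $1/n$.
If a $k$-hole has leftmost vertex $p$ and rightmost vertex $q$, then its other vertices, listed from left to right, form a tuple $\varphi_n(u)$ with $u\in U_m$.
There are $\binom n2$ choices for the pair of indices of the two extreme vertices, and $(n-2)\cdots(n-k+1)$ choices for the sequence of the other indices.
Hence
\[
EH^K_{2,k}(n)=\binom n2\frac{(n-2)\cdots(n-k+1)}{n^m}\;
\mathbb E\int_{U_m}\mathbf 1\left[\varphi_n(u)\in K^m\right]\left(1-\frac{A(u)}n\right)^{n-k}{\rm d}u,
\]
where the expectation is over $p$ and $q$.

Whenever the indicator is $1$, we have $A(u)/n\le\lambda_2(K)=1$.
So, for $n\ge2k$, the integrand lies between $0$ and $e^{-A(u)/2}$.
For fixed $p$, $q$, and $u$, the indicator is $1$ for all large $n$, because the segment $pq$ lies in the interior of $K$.
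The integrand thus tends to $e^{-A(u)}$.
Dominated convergence and~\eqref{eq:split} give $n^{-2}EH^K_{2,k}(n)\to c_k$.
\end{proof}

To obtain the explicit values stated after Theorem~\ref{thm:plane}, note that, by partial fractions, the sums $\sum_{j\ge1}(j(j+1))^{-r}$ for $r=1,2,3,4$ equal
\[
1,\qquad \frac{\pi^2}3-3,\qquad 10-\pi^2,\qquad \frac{\pi^4}{45}+\frac{10\pi^2}3-35.
\]
Newton's identities then give $a_1=2$, $a_2=8-\frac{2\pi^2}3$, $a_3=40-4\pi^2$, and $a_4=224-24\pi^2+\frac{2\pi^4}{15}$, and~\eqref{eq:split} gives $c_3,\dots,c_6$.

\end{document}
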